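# Power-law cooling and speed limits for quenches into the antiferromagnetic phase of ultracold fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how cold a two-dimensional antiferromagnet can be made by joining independently prepared subsystems. For the spin-1/2 Heisenberg model, without a spin-wave approximation, we prove that the best sudden quench from $L\times L$ subsystems leaves an excess energy per site of exact order $1/L$. The effective temperature obeys $T^*\le CL^{-1/3}$, which replaces the logarithmic law proposed earlier. We also prove that every local quench of long duration $\tau$ leaves an excess energy of at least $c\tau^{-3}$, and at least $c\tau^{-2}$ if the spins stay unpolarized. Within linear spin-wave theory we find the exact asymptotic optimum over all ramps of a staggered field. The lowest temperature is $k_BT\simeq0.44\,\hbar/\tau$, in place of the earlier $\tau^{-2/3}$ law.

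## I. INTRODUCTION

Ultracold fermions can be brought deep into the antiferromagnetic regime by splitting a band insulator into small subsystems and coupling these to form a square lattice [1,2]. When the initial entropy is small, the final temperature is set by the energy deposited during the coupling step.

Ojekhile, Höppner, Moritz and Mathey [3] estimated this temperature with spin waves and found that polarizing the subsystems lowers it. From clusters of up to 20 spins they argued that $T^*\sim1/\ln L$ for subsystems of side $L$. For a quench of duration $\tau$ they obtained $T^*\sim\tau^{-2/3}$. This leaves three questions. What is the true dependence on $L$? What is the lowest temperature that can be reached in a given time? Does polarization change the exponent, or only the prefactor?

Table I collects our answers. The first three rows hold for the interacting spin model. They rest on one tool, an infrared bound that is valid in every state, in or out of equilibrium.

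| Protocol | Ref. [3] | This work | Model |
|---|---|---|---|
| Best sudden quench | $T^*\sim1/\ln L$ | $c/L\le\varepsilon\le C/L$, $\;T^*\le CL^{-1/3}$ | Heisenberg |
| Any unpolarized ramp | $T^*\sim\tau^{-2/3}$ | $\varepsilon\ge c\tau^{-2}$, $\;T_{\rm sw}\ge c\tau^{-2/3}$ | Heisenberg |
| Any ramp | $T^*\sim\tau^{-2/3}$ | $\varepsilon\ge c\tau^{-3}$, $\;T_{\rm sw}\ge c/\tau$ | Heisenberg |
| Best field ramp | not determined | $T_{\rm sw}\simeq0.44/\tau$ | spin waves |

TAB. I. Excess energy per site $\varepsilon$ and the temperatures defined below. The ramp results are for $\tau\gtrsim L$.

Several earlier works are closely related. Ramping down a staggered field was proposed in Ref. [4]. Scaling arguments for nonlinear ramps [5] and moving quench fronts [6] suggest that a time $\tau$ suffices to cool down to frequencies near $1/\tau$. Optimal decay exponents of the excess work in one dimension were studied in linear response in Ref. [7]. Energy errors at finite circuit depth have been bounded for the toric code [8] and fitted numerically at critical points [9]. The Lee–Yang theorem gives a gap of order $h$ in a staggered field $h$, and hence polynomial-time adiabatic preparation [10]. The $T^3$ law for the thermal energy is standard in effective field theory [11], and we prove the half of it that we need. To our knowledge, neither the bounds of Table I for the interacting model nor the optimal constant were known.

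We work in the strongly repulsive limit, where the target Hamiltonian is
$$H=J\sum_{\langle ij\rangle}\mathbf S_i\cdot\mathbf S_j \tag{1}$$
for spins 1/2 on a square torus of even side with $N$ sites. We set $\hbar=k_B=J=1$. With $E_0$ the ground-state energy, a state has excess energy
$$\varepsilon=(\langle H\rangle-E_0)/N .$$
Its effective temperature $T^*$ is that of the Gibbs state of $H$ with the same energy. We write $T_{\rm sw}$ for the temperature obtained when $\varepsilon$ is instead matched to a thermal gas of free spin waves, as in Ref. [3]. For small $\varepsilon$, $T_{\rm sw}\propto\varepsilon^{1/3}$.

All statements hold for $N$ large enough at fixed values of the other parameters. The positive constants $c,C$ are independent of $N,L,\tau,T$ and may change from line to line. Lattice vectors and momenta are measured in the maximum norm.

## II. INFRARED BOUND

We use two known facts about the model. The first is Gaussian domination [12,13]: for every real function $\phi$ on the torus and every spin component $\alpha$,
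$$H-E_0\ge\sum_{\langle ij\rangle}\Big[(\phi_i+\phi_j)(S_i^\alpha+S_j^\alpha)-\tfrac12(\phi_i+\phi_j)^2\Big]. \tag{2}$$

The second is Néel order, recently established by a computer-assisted proof [14]. We need it in the form given in Ref. [15], Corollary 1.3. In every translation-invariant state on $\mathbb Z^2$ of minimal energy density, the structure factor summed over components has a Bragg peak at $\mathbf Q=(\pi,\pi)$ of weight at least $m^2=0.002$.

Let $\mathcal S^\alpha_{\mathbf k}=N^{-1}\langle|\sum_ie^{\mathrm i\mathbf k\cdot i}S_i^\alpha|^2\rangle$ and $\gamma_{\mathbf k}=\frac12(\cos k_x+\cos k_y)$. We claim that in every state, for each $\alpha$, there are $\eta_{\mathbf k}\ge0$ with
$$(1+\gamma_{\mathbf k})\,\mathcal S^\alpha_{\mathbf k}\le\sqrt{\frac{1-\gamma_{\mathbf k}^2}{2}}+\eta_{\mathbf k},\qquad \frac1N\sum_{\mathbf k}\eta_{\mathbf k}\le\frac\varepsilon2. \tag{3}$$
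Up to a constant, this extends the ground-state bound of Ref. [13]. A different estimate for low-energy states at finite wavelength appears in Ref. [15].

To prove (3), we measure spin modes weakly and use the outcomes as the field in (2). Take $\alpha=z$. Let $e_\mu$ be the orthonormal cosine and sine modes belonging to any set of momenta closed under $\mathbf k\to-\mathbf k$, and put $A_\mu=\sum_ie_\mu(i)S_i^z$. These modes satisfy
$$\sum_{\langle ij\rangle}[e_\mu(i)\pm e_\mu(j)][e_\nu(i)\pm e_\nu(j)]=4(1\pm\gamma_\mu)\delta_{\mu\nu}.$$
For variances $s_\mu>0$ define
$$K_{\mathbf a}=\prod_\mu(2\pi s_\mu)^{-1/4}e^{-(a_\mu-A_\mu)^2/4s_\mu}.$$
We insert $\phi=\sum_\mu a_\mu e_\mu$ in (2), multiply by $K_{\mathbf a}$ on both sides and integrate over $\mathbf a$. This gives
$$\int K_{\mathbf a}HK_{\mathbf a}\,d\mathbf a-E_0\ge\sum_\mu2(1+\gamma_\mu)(A_\mu^2-s_\mu).$$

The integral leaves $S_i^zS_j^z$ unchanged. It multiplies the spin-flip term on each bond, which has norm $1/2$, by $\exp\{-\sum_\mu[e_\mu(i)-e_\mu(j)]^2/8s_\mu\}$. It therefore differs from $H$ by at most $\sum_\mu(1-\gamma_\mu)/4s_\mu$ in norm. Optimizing each $s_\mu$ yields
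$$H-E_0\ge\sum_\mu\Big[2(1+\gamma_\mu)A_\mu^2-\sqrt{2(1-\gamma_\mu^2)}\Big].$$
Choosing the momenta whose contribution has positive expectation proves (3).

We apply (3) to block spins. For integer $r\ge1$ let $f_r(i)=(1-|i_x|/r)_+(1-|i_y|/r)_+$, and define
$$U_r^\alpha(j)=\sum_if_r(i-j)S_i^\alpha,\qquad X_r^\alpha(j)=\sum_if_r(i-j)(-1)^iS_i^\alpha .$$
Both have norm at most $r^2/2$. An overline denotes the average over $j$. In Appendix 1 we show that there are constants $\delta_0>0$ and $\ell_0\ge1/\delta_0$ such that, in every state,
$$\overline{\langle(U_r^\alpha)^2\rangle}\le r+1+\tfrac12\varepsilon r^4, \tag{4}$$
$$\overline{\langle[X_r^\alpha(j)-X_r^\alpha(j+3r\mathbf e_x)]^2\rangle}\le12r^3+18\varepsilon r^6, \tag{5}$$
$$\sum_\alpha\overline{\langle(X_\ell^\alpha)^2\rangle}\ge\tfrac14m^2\ell^4\quad\text{if }\ell\ge\ell_0\text{ and }\varepsilon\ell^2\le\delta_0. \tag{6}$$
For $\ell\ge\ell_0$, the last condition follows from $\varepsilon\ell^3\le1$.

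Finally, let $Y_\ell^\alpha(j)=\sum_{|n|\le1}X_\ell^\alpha(j+\ell n)$, a sum of nine blocks. Its weight equals one on the support of $U_\ell(j)$ and vanishes at distance $2\ell$ or more from $j$. Hence
$$[U_\ell^x(j),Y_\ell^y(j)]=\mathrm iX_\ell^z(j), \tag{7}$$
and cyclically.

## III. EFFECTIVE TEMPERATURE

To turn energies into temperatures, we show that the Gibbs state has excess energy
$$\varepsilon_{\rm th}(T)\ge cT^3\qquad(0<T\le1). \tag{8}$$
Since $\varepsilon_{\rm th}$ increases with $T$, every state with small $\varepsilon$ then has $T^*\le C\varepsilon^{1/3}$.

Let $\ell=\lceil\Lambda/T\rceil$ with $\Lambda\ge\ell_0$ a large constant, and suppose that $\varepsilon_{\rm th}\ell^3\le1$. The Gibbs state is invariant under translations and spin rotations. Put $Z=X_\ell^z(3\ell\mathbf e_x)$, whose support is disjoint from those of $U=U_\ell^x(0)$ and $Y=Y_\ell^y(0)$. Equations (5)–(7) give
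$$|\langle[UZ,Y]\rangle|=|\langle X_\ell^z(0)Z\rangle|\ge\tfrac1{12}m^2\ell^4-15\ell^3\ge c\ell^4 .$$

The Bogoliubov inequality [16] states that
$$T|\langle[UZ,Y]\rangle|^2\le\langle U^2Z^2\rangle\,\langle[Y,[H,Y]]\rangle .$$
The first factor on the right is at most $C\ell^5$ by (4). The second is at most $C\ell^2$, because only $O(\ell^2)$ bonds contribute. Thus $T\ell\le C$ with $C$ independent of $\Lambda$, which is false for large $\Lambda$. We conclude that $\varepsilon_{\rm th}>\ell^{-3}$, which is (8).

## IV. SUDDEN QUENCH

We tile the torus by $L\times L$ subsystems and allow any product of subsystem states, pure or mixed. This includes every choice of homogeneous or inhomogeneous polarizing field. Let $\varepsilon_{\min}(L)$ be the lowest excess energy of such a state. Our result is
$$\frac cL\le\varepsilon_{\min}(L)\le\frac3{4L}. \tag{9}$$
By (8), the best sudden quench therefore has, for large $L$,
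$$T^*\le CL^{-1/3}, \tag{10}$$
while $T_{\rm sw}$ is of exact order $L^{-1/3}$.

For the lower bound in (9) we use that a state of low energy is nearly stationary; see Ref. [17] for a related use of short unitary evolutions. Let $O_\mu$ be uniformly bounded Hermitian operators on at most three sites each, with every site in a bounded number of supports. Then $d_\mu=\langle\mathrm i[H,O_\mu]\rangle$ satisfies
$$\sum_\mu d_\mu^2\le CN\varepsilon. \tag{11}$$
Indeed, $O=\sum_\mu\theta_\mu O_\mu$ obeys $\|[O,[O,H]]\|\le C_1\sum_\mu\theta_\mu^2$. The state rotated by $e^{-\mathrm iO}$ has energy at least $E_0$, so $0\le N\varepsilon+\sum_\mu(\theta_\mu d_\mu+C_1\theta_\mu^2/2)$. Taking $\theta_\mu=-d_\mu/C_1$ gives (11).

We also use the spin-1/2 identities
$$\mathrm i[\mathbf S_i\cdot\mathbf S_j,\mathbf S_i]=\mathbf S_j\times\mathbf S_i,\qquad \mathrm i[\mathbf S_i\cdot\mathbf S_j,\mathbf S_i\times\mathbf S_j]=\tfrac12(\mathbf S_i-\mathbf S_j). \tag{12}$$

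### A. Unpolarized subsystems

Put each subsystem in the uniform mixture of its zero-field ground states, and call the resulting excess energy $\varepsilon_0(L)$. The bonds between subsystems, which we call cut bonds, then have zero energy.

The ground state of the torus is a unique singlet [18], so each of its bonds has energy $E_0/2N$. We use its restriction as a trial state in each subsystem. A fraction $1/L$ of the bonds is cut, so $\varepsilon_0\le|E_0|/NL$. The four bonds at a site have energy at least $-3/2$, so $|E_0|\le3N/4$. This proves the upper bound in (9).

Now take $L\ge6$. Consider a cut bond $ij$ at distance at least two from the corners, and a neighbor $i'$ of $i$ in the same subsystem. Write $c_{ii'}=\langle\mathbf S_i\cdot\mathbf S_{i'}\rangle$ and choose $O=\mathbf S_{i'}\cdot(\mathbf S_j\times\mathbf S_i)$.

The state commutes with the subsystem Hamiltonians, so only cut bonds contribute to $d$. By (12), the bond $ij$ gives $-c_{ii'}/2$. If $i'$ lies on the boundary, its cut bond $i'j'$ adds
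$$\langle(\mathbf S_{j'}\times\mathbf S_{i'})\cdot(\mathbf S_j\times\mathbf S_i)\rangle=\tfrac23c_{ii'}c_{jj'},$$
by rotation invariance of each subsystem. Since $c_{jj'}\le1/4$, we have $|d|\ge|c_{ii'}|/3$ in both cases.

Two adjacent boundary sites of this kind touch five bonds inside their subsystem. These bonds have total energy at most $-3/4$, since otherwise replacing the two spins by a singlet would lower the subsystem energy. One of them therefore has $|c_{ii'}|\ge3/20$. There are at least $cN/L$ disjoint pairs of such sites, and (11) gives
$$\varepsilon_0(L)\ge c/L. \tag{13}$$

### B. Polarized subsystems

Consider any product state, with magnetizations $\mathbf m_i=\langle\mathbf S_i\rangle$. Taking $\phi_i=m_i^\alpha$ in (2) and summing over $\alpha$ gives
$$\sum_{\langle ij\rangle}|\mathbf m_i+\mathbf m_j|^2\le6N\varepsilon .$$

On each cut bond that does not touch a corner, choose the three components of $\mathbf O=(\mathbf S_i-\mathbf m_i)\times(\mathbf S_j-\mathbf m_j)$. Bonds inside the subsystems do not contribute to $\mathbf d$, because the other factor has zero mean. Equation (12) gives
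$$\mathbf d=\tfrac12(\mathbf m_i-\mathbf m_j)-(\mathbf m_i+\mathbf m_j)\times(\mathbf m_i\times\mathbf m_j).$$
Hence $|\mathbf m_i-\mathbf m_j|\le2|\mathbf d|+\frac12|\mathbf m_i+\mathbf m_j|$. By (11), the sum of $|\mathbf m_i-\mathbf m_j|^2$ over these bonds is at most $CN\varepsilon$.

A cut bond has energy $\mathbf m_i\cdot\mathbf m_j\ge-\frac14|\mathbf m_i-\mathbf m_j|^2$. The $4N/L^2$ cut bonds at corners contribute at least $-1/4$ each. Each subsystem has at least its ground-state energy, so
$$\varepsilon\ge\varepsilon_0(L)-C\varepsilon-L^{-2}.$$
With (13) this proves the lower bound in (9) for large $L$. The remaining values of $L$ are covered by (14) below with $\tau=0$. In a sudden quench, polarization can therefore improve only the prefactor of $\varepsilon$.

The logarithmic law of Ref. [3] came from equating the thermal correlation length with $L$. That length is in fact much larger. In the Gibbs state one has [12]
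$$\mathcal S^\alpha_{\mathbf Q+\mathbf q}\le CT/|\mathbf q|^2+C/|\mathbf q| .$$
Using this bound in the last step of Appendix 1 gives (6) at low $T$ whenever $T\ln\ell\le c$. By (10), the Gibbs state at $T^*$ thus has Néel order up to distances $\exp(cL^{1/3})$.

## V. SLOW QUENCH

### A. Interacting spins

We start from any product of subsystems of side at most $L$ and evolve for a time $\tau$. The nearest-neighbor couplings may depend on space and time, as long as they are bounded by a fixed multiple of $J$. The on-site fields are arbitrary. We show that every such protocol has
$$\varepsilon\ge\frac c{(L+\tau)^3}. \tag{14}$$
If the final state is unpolarized, meaning $\langle\mathbf S_i\rangle=0$ for all $i$, then
$$\varepsilon\ge\frac c{(L+\tau)^2}. \tag{15}$$
The second case includes every rotation-invariant ramp from singlets, such as that of Ref. [1].

By the Lieb–Robinson bound [19], an evolved spin operator differs by at most $Ce^{C\tau-d}$ from an operator supported within distance $d$. The constants do not depend on the on-site fields. Two such operators are uncorrelated in the initial state if their supports are more than $L$ apart. Hence there is an integer $r\le C(L+\tau)$ with
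$$|\mathrm{Cov}(S_i^\alpha,S_j^\alpha)|\le|i-j|^{-3}\qquad\text{for }|i-j|\ge r. \tag{16}$$
This is the only property of the protocol that we use. Put $\ell=\Lambda r$, with $\Lambda\ge\ell_0$ a large integer.

In the unpolarized case, (16) gives $\langle(X_\ell^\alpha)^2\rangle\le Cr^2\ell^2=C\ell^4/\Lambda^2$. For large $\Lambda$ this is incompatible with (6) unless $\varepsilon\ell^2>\delta_0$. This proves (15).

In the general case, suppose that $\varepsilon\ell^3\le1$. For $|n|\ge3$, Eq. (16) gives
$$|\mathrm{Cov}(X_r^\alpha(j),X_r^\alpha(j+rn))|\le27r/|n|^3 .$$
Applying this with $n=3\mathbf e_x$ in (5), we find $\overline{\mathrm{Var}\,X_r^\alpha}\le16r^3$.

The weights of $X_\ell(j)$ and $Y_\ell(j)$ are bilinear on each cell of the grid $j+r\mathbb Z^2$. Both operators are therefore sums of at most $16\Lambda^2$ blocks $X_r(j+rn)$, with coefficients in $[0,1]$. We bound the covariances of nearby blocks by the Cauchy–Schwarz inequality and those of distant blocks by the estimate above. This gives
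$$\overline{\mathrm{Var}\,X_\ell^\alpha}\le C\ell^2r,\qquad\overline{\mathrm{Var}\,Y_\ell^\alpha}\le C\ell^2r .$$

Next we apply the uncertainty relation to (7), in the spirit of Ref. [20]. With (4) it yields
$$\overline{|\langle X_\ell^z\rangle|}\le2\Big(\overline{\langle(U_\ell^x)^2\rangle}\;\overline{\mathrm{Var}\,Y_\ell^y}\Big)^{1/2}\le C\ell^2\Lambda^{-1/2},$$
and likewise for the other components. Since $\|X_\ell^\alpha\|\le\ell^2/2$,
$$\sum_\alpha\overline{\langle(X_\ell^\alpha)^2\rangle}\le C\ell^2r+C\ell^4\Lambda^{-1/2}.$$
For large $\Lambda$ this contradicts (6). Hence $\varepsilon>\ell^{-3}$, which is (14).

### B. Optimal field ramp

Equation (15) shows that no unpolarized protocol can improve on the exponent $2/3$ of Ref. [3]. We now show that, within linear spin-wave theory, a polarized protocol reaches the limit set by (14).

The system starts in the classical Néel state with all couplings switched on. It evolves for a time $\tau$ in an arbitrary real staggered field $h(t)$ of spatially constant amplitude, which is then removed. In units $2J=1$, used from here on and in Appendices 2–4,
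$$H_{\rm sw}=\sum_{\mathbf k}\Big[(1+h)a_{\mathbf k}^\dagger a_{\mathbf k}+\frac{\gamma_{\mathbf k}}2(a_{\mathbf k}a_{-\mathbf k}+{\rm h.c.})\Big].$$
The zero-field modes have frequency $\omega=\sqrt{1-\gamma^2}$ and density of states
$$\nu(\omega)=\frac{4\omega\,\mathsf K(\omega)}{\pi^2\sqrt{1-\omega^2}}\ge\frac{2\omega}\pi. \tag{17}$$
Here $\mathsf K$ is the complete elliptic integral of modulus $\omega$, and the bound is asymptotically an equality as $\omega\to0$. The thermal energy at low temperature is thus $4\zeta(3)T^3/\pi$.

Our result is
$$\lim_{\tau\to\infty}\tau^3\inf_h\varepsilon_{\rm sw}=\frac{\mathcal I}\pi,\qquad \mathcal I=\frac2\pi\int_0^\infty y^2\frac{K_0(y)}{I_0(y)}\,dy\approx0.41, \tag{18}$$
where $K_0$ and $I_0$ are modified Bessel functions. With units restored, the lowest temperature is independent of $J$:
$$k_BT_{\rm sw}\simeq\Big(\frac{\mathcal I}{4\zeta(3)}\Big)^{1/3}\frac\hbar\tau\approx0.44\,\frac\hbar\tau. \tag{19}$$

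The reason is that twice the final energy of a mode is an entire function of $\omega$ of exponential type $2\tau$, and it must lie above the zero-point value $|\omega|$. Finding the best such function is a Beurling–Selberg extremal problem [21]. Appendix 2 derives the resulting lower bound.

Appendix 3 constructs pulse sequences that attain it, using the layer-stripping argument of quantum signal processing [22]. That argument was applied to optimal control of the Ising ring in Ref. [23]. Pulses are not needed for the exponent: Appendix 4 gives a monotonic ramp with $T_{\rm sw}\le C/\tau$.

## VI. SUMMARY

We have shown that a sudden quench from $L\times L$ subsystems cools the Heisenberg antiferromagnet to $T^*\le CL^{-1/3}$, and that its excess energy of order $1/L$ is optimal. For slow quenches we proved the limits $\varepsilon\ge c\tau^{-3}$ in general and $\varepsilon\ge c\tau^{-2}$ without polarization. Within spin-wave theory the first limit is reached, with optimal temperature $0.44\,\hbar/k_B\tau$. Breaking the spin symmetry is thus necessary to beat the $\tau^{-2/3}$ law, and in spin-wave theory it is sufficient.

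Three limitations should be noted:

- Most constants for the interacting model come from a compactness argument and are not explicit.
- Our lower bounds concern $\varepsilon$ and $T_{\rm sw}$. Transferring them to $T^*$ requires the expected reverse of (8), which we have not proved.
- We have shown that $\tau^{-3}$ is attainable only in spin-wave theory. In particular, we have not estimated magnon interactions during the optimal pulse sequences.

## APPENDIX

### 1. Block estimates

Put $\sigma_{\mathbf q}^2=1-\gamma_{\mathbf q}=\sin^2(q_x/2)+\sin^2(q_y/2)$. Equation (3) implies
$$\mathcal S^\alpha_{\mathbf q}\le\sigma_{\mathbf q}+\eta_{\mathbf q}\quad(|\mathbf q|\le\pi/2),\qquad \mathcal S^\alpha_{\mathbf Q+\mathbf q}\le\frac1{\sigma_{\mathbf q}}+\frac{\eta_{\mathbf Q+\mathbf q}}{\sigma_{\mathbf q}^2}\quad(\mathbf q\ne0). \tag{A1}$$
The Fourier transform of $f_r$ is $\hat f=F(q_x)F(q_y)$, with
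$$F(q)=\frac{\sin^2(rq/2)}{r\sin^2(q/2)}\le r .$$
Parseval's identity gives $N^{-1}\sum\hat f^2\le r^2$ and $N^{-1}\sum\hat f^2\sigma^2\le1$.

The left side of (4) equals $N^{-1}\sum\hat f^2\mathcal S^\alpha_{\mathbf q}$. For $|\mathbf q|>\pi/2$ we have $\hat f\le2$, so these momenta contribute at most 1. By (A1) and the Cauchy–Schwarz inequality, the others contribute at most $r+\varepsilon r^4/2$.

The left side of (5) equals $N^{-1}\sum4\sin^2(3rq_x/2)\hat f^2\mathcal S^\alpha_{\mathbf Q+\mathbf q}$. The factor $4\sin^2(3rq_x/2)$ is bounded both by $12r\sigma_{\mathbf q}$ and by $36r^2\sigma_{\mathbf q}^2$. Using one bound for each term in (A1) gives (5).

For (6), let
$$W(\kappa)=\frac1N\sum_\alpha\sum_{|\mathbf q|<\kappa}\mathcal S^\alpha_{\mathbf Q+\mathbf q}.$$
For fixed $\kappa>0$ we have $W(\kappa)\ge3m^2/4$ once $\varepsilon$ is small and $N$ is large. Otherwise, a sequence of translation-averaged counterexamples would converge locally to a translation-invariant state of minimal energy density. The structure factors would converge weakly as measures, so this state would have Bragg weight at most $3m^2/4$, contradicting Néel order.

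Since $\sigma_{\mathbf q}\ge|\mathbf q|/\pi$, Eq. (A1) gives
$$W(\kappa)-W(1/\ell)\le3\kappa+15\varepsilon\ell^2 .$$
With $\kappa=m^2/24$, $\delta_0=m^2/120$ and $\ell_0$ large, we obtain $W(1/\ell)\ge m^2/2$. For $r=\ell$ and $|\mathbf q|<1/\ell$ we have $\hat f^2\ge\ell^4/2$, and (6) follows.

### 2. Lower bound in Eq. (18)

Write $a_{\mathbf k}(t)=u\,a_{\mathbf k}+\bar v\,a_{-\mathbf k}^\dagger$. Then
$$\mathrm i\dot u=(1+h)u+\gamma v,\qquad-\mathrm i\dot v=(1+h)v+\gamma u,$$
with $(u,v)=(1,0)$ at $t=0$. At time $\tau$ the magnon number $n_{\mathbf k}$ and the excess energy are given by
$$G\equiv|u|^2+|v|^2+2\gamma\,\mathrm{Re}(u\bar v)=\omega(2n_{\mathbf k}+1),\qquad\varepsilon_{\rm sw}=\frac12\int_0^1\nu\,(G-\omega)\,d\omega. \tag{A2}$$

The amplitudes are entire in $\gamma$, with $u$ even and $v$ odd. For complex $\gamma$,
$$\frac d{dt}(|u|^2+|v|^2)=4\,\mathrm{Re}\,\gamma\;\mathrm{Im}(\bar uv).$$
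So $G$ continues to an even entire function of $\gamma$ with $|G|\le(1+|\gamma|)e^{2\tau|\mathrm{Re}\,\gamma|}$, whatever the field. As a function of $\omega$ it is even and entire, of exponential type at most $2\tau$. It satisfies $G\ge\omega$ on $[0,1]$, and $|G|\le2\omega$ for $\omega\ge1$, where $\gamma$ is imaginary.

We use the following quadrature formula [24]. If $\Phi$ is even and entire of exponential type at most $2s$, and $\omega\Phi$ is integrable on $(0,\infty)$, then
$$\int_0^\infty\Phi(\omega)\,\omega\,d\omega=\sum_{l\ge1}\lambda_l\Phi(\omega_l),\qquad\omega_l=\frac{j_l}s,\quad\lambda_l=\frac2{s^2J_1(j_l)^2}. \tag{A3}$$
Here $j_l$ are the positive zeros of the Bessel function $J_0$.

Fix $\delta>0$. Put $s=(1+\delta)\tau$ and $\psi(\omega)=[\sin(a\omega)/a\omega]^8$ with $a=\delta\tau/4$. We apply (A3) to $G\psi$. Frequencies above 1 contribute $O(\tau^{-8})$ to both sides, uniformly in $h$. Since $0\le\psi\le1$,
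$$\int_0^1(G-\omega)\,\omega\,d\omega\ge\sum_l\lambda_l\omega_l\psi(\omega_l)-\int_0^\infty\omega^2\psi\,d\omega-O(\tau^{-8}). \tag{A4}$$

To evaluate the right side, we apply (A3) for each $y>0$ to the entire function
$$\Phi_y(\omega)=\frac{\omega^2\psi(\omega)+y^2\psi(\mathrm iy)J_0(s\omega)^2/I_0(sy)^2}{\omega^2+y^2}.$$
Its second term vanishes at the nodes, and
$$\int_0^\infty\frac{\omega J_0(s\omega)^2}{\omega^2+y^2}\,d\omega=I_0(sy)K_0(sy). \tag{A5}$$
We now integrate over $y$, using $\frac2\pi\int_0^\infty\frac{\omega^2dy}{\omega^2+y^2}=|\omega|$. The first two terms on the right of (A4) combine to
$$\frac2\pi\int_0^\infty y^2\psi(\mathrm iy)\frac{K_0(sy)}{I_0(sy)}\,dy\ge\frac{\mathcal I}{s^3},$$
because $\psi(\mathrm iy)\ge1$. With (17), letting $\tau\to\infty$ and then $\delta\to0$ proves the lower bound.

### 3. Optimal pulse sequences

Divide $\tau$ into an even number $n$ of steps of length $\Delta=\tau/n$ with $h=-1$. Separate them by instantaneous field pulses, which multiply $(u,v)$ by $(e^{-\mathrm i\varphi},e^{\mathrm i\varphi})$. Short, strong fields approximate such pulses arbitrarily well.

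Put $\beta=\tanh\Delta$, $b=\sinh\Delta$ and $g=\tanh(\gamma\Delta)/\beta$. A step between two opposite pulses acts as
$$\frac1{\sqrt{1-\beta^2g^2}}\begin{pmatrix}1&\beta ge^{\mathrm i\chi}\\ \beta ge^{-\mathrm i\chi}&1\end{pmatrix},$$
with $\chi$ arbitrary.

*(i) Reachable states.* Let $\hat u(g)$ be an even and $\hat v(g)$ an odd polynomial, both of degree at most $n$, with
$$|\hat u|^2-|\hat v|^2=(1-\beta^2g^2)^n\quad\text{for real }g. \tag{A6}$$
Then $(u,v)=(1-\beta^2g^2)^{-n/2}(\hat u,\hat v)$ can be reached in $n$ steps, up to a common phase.

To see this, note that (A6) allows us to choose $\chi$ with $\hat u=e^{\mathrm i\chi}\hat v$ at $g=1/\beta$. The polynomials $\hat u-\beta ge^{\mathrm i\chi}\hat v$ and $\hat v-\beta ge^{-\mathrm i\chi}\hat u$ then vanish at $g=\pm1/\beta$. Dividing them by $1-\beta^2g^2$ undoes one step and gives a pair of the same kind for $n-1$. At $n=0$ only a phase remains.

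*(ii) Reachable energies.* Put $z=w^2=1-g^2$ and $D(z)=(1+b^2z)^n$, so that the right side of (A6) is $(1-\beta^2)^nD$. Suppose that $\Gamma(z)D(z)$ is a real polynomial of degree at most $n$, that $\Gamma(1)=1$, and that
$$\frac{\Gamma(w^2)-w}{1-w}\ge0\quad\text{for all real }w. \tag{A7}$$
A nonnegative polynomial is a squared modulus. Hence $(1-\beta^2)^nD\,(\Gamma-w)=(1-w)|B(w)|^2$ for a polynomial $B$ of degree at most $n$.

Write $B=\hat u+(1+w)\tilde v$, with $\hat u$ and $\tilde v$ even in $w$, and put $\hat v=g\tilde v$. Both $\hat u$ and $\hat v$ have degree at most $n$ in $g$, and
$$(1-w)|B|^2=|\hat u|^2+|\hat v|^2+2g\,\mathrm{Re}(\hat u\bar{\hat v})-w(|\hat u|^2-|\hat v|^2).$$
The part odd in $w$ is (A6). The even part shows that the reachable state has
$$G=\Gamma(1-g^2)+2(\gamma-g)\,\mathrm{Re}(u\bar v). \tag{A8}$$

*(iii) Choice of $\Gamma$.* Define
$$E(z)=\frac1\pi\int_0^\pi(1+\mathrm ibw\cos\varphi)^n\,d\varphi,\qquad R(z)=\frac{(1-z)E(z)^2}{D(z)}.$$
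The function $E$ is a real polynomial of degree $n/2$ in $z$. It satisfies $E^2\le D$ for $z\ge0$, and the binomial expansion gives $E(-y^2)\ge1+\tau^2y^2/8$. We set
$$\Gamma(z)=\frac2\pi\int_0^{1/b}\frac{z+y^2R(z)/R(-y^2)}{z+y^2}\,dy+\frac2\pi\int_{1/b}^\infty\frac{(1+b^2)z}{(1+b^2z)(1+y^2)}\,dy .$$
The first numerator vanishes at $z=-y^2$, so $\Gamma D$ is a polynomial of degree at most $n$. Moreover,
$$\Gamma-|w|=\frac2\pi\int_0^{1/b}\frac{y^2R(z)\,dy}{(z+y^2)R(-y^2)}+\frac2\pi\int_{1/b}^\infty\frac{z(1-z)(b^2y^2-1)\,dy}{(1+b^2z)(1+y^2)(z+y^2)}. \tag{A9}$$
For $z\ge0$ both terms have the sign of $1-z$. This gives $\Gamma(1)=1$ and (A7) for $w\ge-1$.

For $w<-1$, the only negative term in the definition of $\Gamma$ is the one containing $R(z)$. Its modulus is at most $\frac2\pi\int_0^\infty y^2E(-y^2)^{-2}dy\le C\tau^{-3}$. Hence $\Gamma-w\ge1-C\tau^{-3}\ge0$ for large $\tau$, and (A7) holds.

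*(iv) Limit.* Let $n\to\infty$ at fixed $\tau$. Then $g\to\gamma$ uniformly, while $|uv|\le e^{2\tau}$, so the last term of (A8) vanishes. Also $D\to1$, $E(w^2)\to J_0(\tau w)$ and $E(-y^2)\to I_0(\tau y)$. The second term of (A9) is $O(b^3)$ on $[0,1]$. Dominated convergence gives
$$\inf_h\varepsilon_{\rm sw}\le\frac1\pi\int_0^1d\omega\,\nu(\omega)J_0(\tau\omega)^2\int_0^\infty\frac{y^2\,dy}{(\omega^2+y^2)I_0(\tau y)^2}.$$
Frequencies above any fixed $\omega_0>0$ contribute $O(\tau^{-4})$. Below $\omega_0$ we use (A5) and the fact that $\nu/\omega\to2/\pi$ as $\omega\to0$. Letting $\tau\to\infty$ and then $\omega_0\to0$ completes the proof of (18).

### 4. A monotonic ramp

Take
$$h(t)=\sqrt{1+M^2}-1,\qquad M(t)=\tau^4/t^5\qquad(0<t\le\tau).$$
The Néel state is the ground state as $t\to0$, and the instantaneous frequency is $\Omega=\sqrt{\omega^2+M^2}$.

Suppose a mode has diagonal coefficient $A$ and a pair term of strength $P<A$. A Bogoliubov transformation of angle $\theta=\frac12\mathrm{artanh}(P/A)$ changes $A$ to $\sqrt{A^2-P^2}$ and replaces the pair term by one of strength $|\dot\theta|$. We apply three such transformations in succession. The first has
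$$|\dot\theta_0|=\frac{5|\gamma|M^2}{2t\Omega^2\sqrt{1+M^2}}\le\frac Ct .$$
Each further time derivative costs a factor $C/t$. Wherever $t\Omega$ exceeds a large constant, it follows that
$$|\theta_1|\le\frac{CM^2}{t\Omega^3},\qquad|\theta_2|\le\frac{CM^2}{t^2\Omega^4},\qquad|\dot\theta_2|\le\frac{CM^2}{t^3\Omega^4}.$$
The squeezing parameter $\rho$, defined by $n_{\mathbf k}=\sinh^2\rho$, grows at most at the rate of the pair term. It changes by at most $|\theta|$ under each transformation.

For $\omega\tau$ above a large constant, $t\Omega\ge(\omega\tau)^{4/5}$ throughout the ramp. Splitting the integral at $M=\omega$ gives $\int_0^\tau|\dot\theta_2|\,dt\le C(\omega\tau)^{-8/5}$. The angles $\theta_1(\tau)$ and $\theta_2(\tau)$, and the final removal of the field, add at most $C(\omega\tau)^{-2}$. Hence $n_{\mathbf k}\le C(\omega\tau)^{-16/5}$, and these modes contribute $O(\tau^{-3})$ to $\varepsilon_{\rm sw}$.

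For the remaining modes, the same argument gives $\rho\le C$ up to a fixed fraction of $\tau$, since $tM=(\tau/t)^4$ is large until then. After that, $\int|\dot\theta_0|\,dt\le C$. Each such mode ends with boundedly many quanta of frequency $\Omega\le C/\tau$, and removing the positive field does not raise its energy. These modes fill a fraction $O(\tau^{-2})$ of the Brillouin zone. Altogether $\varepsilon_{\rm sw}\le C\tau^{-3}$, so $T_{\rm sw}\le C/\tau$.
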